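\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\newcommand{\barG}{{\bar{G}}}
\newcommand{\barGa}{{\bar{\Gamma}}}

\begin{document}
\title{An elementary approach to the orders of arc-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is {\em $2$-arc-transitive\/} if its automorphisms permute its directed
paths of length $2$ transitively. Conder, Li and Poto\v{c}nik showed that for
fixed $k$ and $d$, only finitely many connected $d$-valent graphs of this kind
have order $kp$ (when $d\ge 3$) or $kp^2$ (when $d\ge 4$) with $p$ prime.
They deduced this from a structure theorem for locally quasiprimitive graphs.
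We give a short proof of that theorem, which makes no use of the classification
of the subgroups of $\SL(2,p)$. We also show that its conclusions hold whenever
$p>(4k)^{kd}$, with no assumption of graph-restrictiveness. The finiteness
theorem then follows without the theorem of Trofimov and Weiss, and without the
classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An {\em arc\/} of a graph is an edge with a chosen direction, and a
{\em $2$-arc\/} is a directed path of length $2$. The graph is
{\em arc-transitive\/} (or {\em symmetric\/}) if any arc can be taken to any
other by an automorphism, and {\em $2$-arc-transitive\/} if the same is true of
$2$-arcs. All graphs in this paper are finite, connected and simple.

The symmetric graphs of prime order $p$ were found by Chao~\cite{Chao}, and those
of order $2p$ by Cheng and Oxley~\cite{ChengOxley}. Many later classifications
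deal with order $kp$ or $kp^2$ for a particular $k$ and a particular valency.
Conder, Li and Poto\v{c}nik~\cite[Theorem 1]{CLP} explained why the resulting
lists of $2$-arc-transitive graphs are so often finite. We will prove their
result in the following explicit form:

\begin{theorem}
\label{thm:finite}
Let $\Gamma$ be a $2$-arc-transitive graph of valency $d$ and order $kp^\alpha$,
where $p$ is prime, and either $\alpha=1$ and $d\ge 3$, or $\alpha=2$ and
$d\ge 4$. Then $p\le(4k)^{kd}$. In particular, for each $k$ and $d$ the number of
such graphs is finite.
\end{theorem}

The restriction on $d$ when $\alpha=2$ is necessary, as there are infinitely many
cubic examples of order $6p^2$; see \cite[Section 1]{CLP}.

\smallskip
Behind Theorem~\ref{thm:finite} lies the main theorem of \cite{CLP}, and to state
it we need some notation. Let $G\le\Aut(\Gamma)$ be transitive on arcs, in which
case we call $\Gamma$ {\em $G$-arc-transitive}. We write $G_v$ for the stabiliser
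of a vertex $v$, and $G_v^{\,\Gamma(v)}$ for the group that $G_v$ induces on the
set $\Gamma(v)$ of neighbours of $v$. If this is permutation isomorphic to $L$,
then $G$ is {\em locally $L$}. A permutation group is {\em semiregular\/} if no
non-identity element fixes a point, and {\em quasiprimitive\/} if all its
non-trivial normal subgroups are transitive.

For a normal subgroup $N$ of $G$, the vertices of the quotient $\Gamma/N$ are the
$N$-orbits, and two of them are adjacent if some edge of $\Gamma$ joins them.
The projection $v\mapsto v^N$ is a {\em regular covering projection\/} if it
restricts to a bijection from each $\Gamma(v)$ to the neighbourhood of $v^N$.
Finally, $C_n$ and $D_n$ are the cyclic and dihedral groups of degree $n$.

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be a $G$-arc-transitive graph of valency $d\ge 3$ and order
$kp^\alpha$, where $p$ is prime and $\alpha\in\{1,2\}$, and suppose that
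$L=G_v^{\,\Gamma(v)}$ is quasiprimitive. Let $P$ be a Sylow $p$-subgroup of $G$.
If $p\ge k|G_v|$, then\,{\em :}
\begin{itemize}
\item[{\rm (a)}]
$P$ is a semiregular normal subgroup of $G$, of order $p^\alpha$;
\item[{\rm (b)}]
when $k\ge 3$, the graph $\barGa=\Gamma/P$ has order $k$, the map
$\Gamma\to\barGa$ is a regular covering projection, and $\barG=G/P$ acts on
$\barGa$ faithfully, as an arc-transitive and locally $L$ group;
\item[{\rm (c)}]
$G_v$ embeds in $\Aut(P)$;
\item[{\rm (d)}]
$d$ is prime, and either
\begin{itemize}
\item[{\rm (i)}]
$P$ is cyclic, $L\cong C_d$ and $p\equiv 1$ mod $2d$, and $\barG=G/P$ has order
$kd$, with $\barG/[\barG,\barG]\cong C_{2d}$, or
\item[{\rm (ii)}]
$\alpha=2$, $P\cong C_p\times C_p$, and $L\cong C_d$ or $D_d$.
\end{itemize}
\end{itemize}
\end{theorem}

In \cite[Theorem 2]{CLP} it is assumed that $L$ is {\em graph-restrictive},
meaning that some constant $c(L)$ bounds $|G_v|$ for all arc-transitive locally
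$L$ groups $G$, and that $p\ge kc(L)$. These assumptions give $p\ge k|G_v|$, so
Theorem~\ref{thm:main} contains that result in full. We can also do without any
prior knowledge of $|G_v|$:

\begin{theorem}
\label{thm:free}
Theorem~{\em\ref{thm:main}} remains true if the hypothesis $p\ge k|G_v|$ is
replaced by $p>(4k)^{kd}$.
\end{theorem}

After three short lemmas in Section~\ref{sec:further}, we prove
Theorem~\ref{thm:main} in Section~\ref{sec:main}. Theorems~\ref{thm:free}
and~\ref{thm:finite} are proved in Section~\ref{sec:finite}, and
Section~\ref{sec:cubic} contains a consequence for cubic graphs. From group theory
we need only first principles, Sylow's theorems, the orbit-counting lemma, and the
fact that a normal Sylow subgroup of a finite group has a complement (the
Schur--Zassenhaus theorem).

\smallskip
Some comments on the relation with earlier work are in order.

Most of the proof in \cite{CLP} is devoted to part (d) for non-cyclic $P$. It
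runs through five types of subgroup of $\SL(2,p)$, using the structure of soluble
quasiprimitive groups, a lemma on normal subgroups of prime-power order in
arc-stabilisers, and the normaliser of $\SL(2,5)$ in $\GL(2,p)$. The last type is
excluded in \cite[Lemma 18]{CLP} by showing that $\langle -I\rangle$ would be
normal in $G$. Our observation is that the {\em pre-image\/} of $\{\pm I\}$ in $G$
is always normal, and that this keeps $-I$ out of $G_v$ from the start. Then
$G_v\cap\SL(2,p)$ has odd order, and one application of the orbit-counting lemma
replaces the case analysis. For parts (a) and (c) we follow \cite{CLP}, as
streamlined by Morgan, Swartz and Verret in \cite[Lemma 2.1]{MSV}, and our proof of
(d)(i) is a shortened form of the one in \cite[Lemma 11]{CLP}.

To pass from Theorem~\ref{thm:main} to finiteness, the authors of \cite{CLP}
invoke the theorem of Trofimov and Weiss that $2$-transitive groups are
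graph-restrictive (see \cite{PSV} for an account). That theorem is deep, and
depends on the classification of finite simple groups. It is also used in
\cite{MSV}, where the finiteness result is extended to order $kp^n$ for valencies
that are large in terms of $n$, and by Conder, Verret and Young~\cite{CVY} in their
work on the density of the set of orders. Here it is replaced by a pigeonhole
argument, which as far as we know is new in this setting. Our bound on $p$ grows
faster than exponentially in $k$; the linear bound of \cite{CLP} still follows from
Theorem~\ref{thm:main} if one quotes Trofimov and Weiss.

Finally, it is suggested in \cite{CLP} that graph-restrictiveness may be an
unnecessary hypothesis, since Praeger~\cite{PConj} has conjectured that all
quasiprimitive groups have this property. Theorem~\ref{thm:free} confirms the
suggestion for $p>(4k)^{kd}$, independently of the conjecture.

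\section{Further background}
\label{sec:further}

The first lemma is a standard one, going back to Praeger~\cite{Pqp}.

\begin{lemma}
\label{lem:normal}
Let $\Gamma$ be $G$-arc-transitive, with $G_v^{\,\Gamma(v)}$ quasiprimitive, and
let $N$ be a normal subgroup of $G$ that is not semiregular. Then $N_w$ is
transitive on $\Gamma(w)$ for every vertex $w$, and $N$ has at most two orbits on
vertices.
\end{lemma}

\begin{proof}
The groups $N_w^{\,\Gamma(w)}$ are normal in the groups $G_w^{\,\Gamma(w)}$ and are
conjugate under $G$, so they are all trivial or all transitive. If they are
trivial, then an element of $N$ fixing a vertex also fixes its neighbours, and so
is the identity, by connectedness. Hence they are transitive. Vertices joined by a
walk of even length then lie in the same $N$-orbit, which leaves at most two
orbits.
\end{proof}

The next lemma will identify the local action.

\begin{lemma}
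\label{lem:dihedral}
If a quasiprimitive group $L$ of degree $d\ge 3$ has an abelian subgroup $A$ of
index at most $2$, then $d$ is prime and $L\cong C_d$ or $D_d$.
\end{lemma}

\begin{proof}
As $A$ is normal, non-trivial and abelian, it is regular. So $|A|=d$, and
$L=A\langle t\rangle$, where $t$ generates a point-stabiliser and $t^2=1$. Take
$1\ne x\in A$. Then $t$ centralises $xx^t$, and if $xx^t=1$ then $t$ inverts $x$.
In either case, on passing to a power we find $y\in A$ of prime order with
$y^t=y^{\pm1}$. Now $\langle y\rangle$ is normal in $L$, hence transitive, and so
equals $A$. The result follows.
\end{proof}

The last lemma uses the count of poles familiar from Klein's enumeration of the
finite rotation groups~\cite{Klein}. For groups of odd order the count has only
one outcome.

\begin{lemma}
\label{lem:linear}
Let $p$ be an odd prime, and let $X$ be a subgroup of $\GL(2,p)$ of order coprime
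to $p$, with $-I\notin X$. Then $X$ has an abelian subgroup of index at most $2$.
\end{lemma}

\begin{proof}
Let $H=X\cap\SL(2,p)$. The only involution in $\SL(2,p)$ is $-I$, so $|H|$ is odd.
If $H=1$ then the determinant embeds $X$ in $\FF_p^{\,\times}$, so we may suppose
that $H\ne 1$.

Over the algebraic closure of $\FF_p$, each non-identity element of $H$ is
diagonalisable and not scalar, and so fixes exactly two $1$-dimensional subspaces.
Let $\Omega$ be the set of all subspaces that arise in this way. Then $X$ permutes
$\Omega$, as $H$ is normal in $X$. If $H$ has $r$ orbits on $\Omega$, then the
orbit-counting lemma gives
$$
r|H| \,=\, |\Omega|+2(|H|-1).
$$
Since $|\Omega|\ge 2$, we have $r\ge 2$. On the other hand, the stabiliser in $H$
of each member of $\Omega$ is non-trivial and of odd order, so
$|\Omega|\le r|H|/3$, which gives $r<3$. Hence $r=2$, and then $|\Omega|=2$. The
kernel of $X$ on $\Omega$ has index at most $2$, and is abelian because its
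elements are simultaneously diagonalisable.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

We keep the notation of the theorem, so that $|G|=kp^\alpha|G_v|$. The size of $p$
matters only in the first step.

\begin{lemma}
\label{lem:a}
If $p\ge k|G_v|$, then $p$ is odd and part {\em (a)} holds.
\end{lemma}

\begin{proof}
Since $d$ divides $|G_v|$, we have $p\ge 3$. If $p=k|G_v|$ then $k=1$ and $d=p$,
and so $\Gamma$ has odd order and odd valency, which is impossible. Thus
$p>k|G_v|$. Hence $P_v=1$ for all $v$, and $|P|=p^\alpha$, and as $|G:P|<p$,
Sylow's theorems show that $P$ is normal.
\end{proof}

{\em For the rest of this section we assume only that $p$ is odd and that part
{\em (a)} holds.} Then $P$ is abelian, and $|G_v|$ is coprime to $p$. Let
$\rho\colon G\to\Aut(P)$ be the action by conjugation, and let $C$ be its kernel.
As $P$ is a central Sylow subgroup of $C$, the Schur--Zassenhaus theorem gives
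$C=P\times J$. Here $J$ consists of the elements of $C$ of order coprime to $p$,
and so is normal in $G$.

\begin{lemma}
\label{lem:c}
The restriction of $\rho$ to $G_v$ is injective, and so part {\em (c)} holds.
\end{lemma}

\begin{proof}
The orbits of $J$ have a common length coprime to $p$, so their number is a
multiple of $p$, and is at least $3$. By Lemma~\ref{lem:normal}, $J$ is
semiregular. But $C_v\le J$, since $|G_v|$ is coprime to $p$, and so $C_v=1$.
\end{proof}

The case that takes up most of the proof in \cite{CLP} is now immediate.

\begin{lemma}
\label{lem:dii}
If $P$ is not cyclic, then $d$ is prime and {\em (d)(ii)} holds.
\end{lemma}

\begin{proof}
Here $P\cong C_p\times C_p$, and we identify $\Aut(P)$ with $\GL(2,p)$. The subgroup
$N=\rho^{-1}(\{\pm I\})$ is normal in $G$, and $|N_v|\le 2<d$ by
Lemma~\ref{lem:c}. Thus $N_v$ is not transitive on $\Gamma(v)$, and so $N_v=1$ by
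Lemma~\ref{lem:normal}. Hence $-I\notin\rho(G_v)$. By Lemma~\ref{lem:linear}, the
group $G_v\cong\rho(G_v)$ has an abelian subgroup of index at most $2$. So does its
quotient $L$, and Lemma~\ref{lem:dihedral} applies.
\end{proof}

\begin{lemma}
\label{lem:di}
If $P$ is cyclic, then $d$ is prime and {\em (d)(i)} holds. Moreover, $G$ is
generated by an element of order $d$ and an involution.
\end{lemma}

\begin{proof}
Now $\Aut(P)$ is abelian, and hence so are $G_v$ and $L$. By
Lemma~\ref{lem:dihedral}, $d$ is an odd prime and $L\cong C_d$. As $L$ is regular,
an element of $G$ fixing an arc fixes all neighbours of both its ends, and so is
trivial, by connectedness. Thus $G_v\cong C_d$ and $|\barG|=kd$, and an element
$a\in G$ reversing an arc at $v$ is an involution. The orbit of $v$ under
$\langle G_v,a\rangle$ contains $\Gamma(v)$, and so is closed under adjacency.
Therefore $G=\langle G_v,a\rangle$, and $|G:[G,G]|\le 2d$.

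If $a\in C$ then $a\in J$, and $G=JG_v$ has order coprime to $p$, which is absurd.
So the abelian group $\rho(G)\cong G/C$ is generated by elements of orders $d$
and $2$, and is isomorphic to $C_{2d}$. It follows that $[G,G]=C$, and since $C$
contains $P$, we have $\barG/[\barG,\barG]\cong G/C\cong C_{2d}$. Finally, $2d$ is
coprime to $p$ and divides $|\Aut(P)|=p^{\alpha-1}(p-1)$, so it divides $p-1$.
\end{proof}

Knowing that $d$ is prime, we can finish the proof of Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:b}
Part {\em (b)} holds.
\end{lemma}

\begin{proof}
The graph $\barGa$ is connected, and has $k\ge 3$ vertices. No edge of $\Gamma$
lies inside a $P$-orbit, for otherwise all edges would, and $k$ would be $1$. So
the neighbours of $\bar v=v^P$ are the $P$-orbits that meet $\Gamma(v)$. These cut
$\Gamma(v)$ into parts which are permuted transitively by $G_v$, and as $d$ is
prime, there are $d$ parts or just one. In the latter case $\barGa$ has valency $1$
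and $k=2$. Hence $\Gamma(v)\to\barGa(\bar v)$ is a bijection, as required for a
covering projection.

This bijection respects the action of $G_v$, and the stabiliser of $\bar v$ is
$PG_v$. So the group induced by $G$ on $\barGa$ is locally $L$ and arc-transitive.
If $K$ is the kernel of this action, then $K_v$ is trivial on $\Gamma(v)$, so
$K_v=1$ by Lemma~\ref{lem:normal}, and $K=PK_v=P$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:free} and~\ref{thm:finite}}
\label{sec:finite}

Our task is to show that $P$ is normal when nothing is known about $|G_v|$. The
idea is to wind $\Gamma$ slowly around a circle. An automorphism that moves every
vertex only a small distance cannot change the winding number of a closed walk, and
this will be incompatible with local transitivity. Automorphisms of bounded
displacement were studied for infinite graphs by Trofimov~\cite{Trofimov}, and the
map to the circle comes from Dirichlet's pigeonhole argument for simultaneous
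approximation.

Fix a positive integer $k$, and call an automorphism $g$ {\em short\/} if
$\dist(w,w^g)\le 2k-1$ for every vertex $w$. Note that conjugates of short
automorphisms are short. A {\em weighting\/} is a real-valued function $\omega$ on
arcs with $\omega(w,u)=-\omega(u,w)$, and the {\em weight\/} $\omega(W)$ of a walk
$W$ is the sum of the values of $\omega$ on its successive arcs.

\begin{lemma}
\label{lem:weight}
Let $\Gamma$ have valency $d$, and let $A\le\Aut(\Gamma)$ be abelian and
semiregular, with $k$ orbits on vertices, and with $|A|>(4k)^{kd}$. Then $A$ is
generated by short automorphisms. Also there is a weighting $\omega$ for which all
closed walks of length at most $4k$ have weight $0$, but some closed walk of even
length does not.
\end{lemma}

\begin{proof}
Choose a set $T$ of representatives of the $A$-orbits that induces a connected
subgraph. (Such a set can be grown one vertex at a time, since $\Gamma$ is
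connected.) Every vertex is uniquely of the form $t^x$ with $t\in T$ and $x\in A$.
Let $S$ be the set of all $s\in A$ for which some edge joins $T$ to $T^s$. Then
$|S|\le kd$, and $yx^{-1}\in S$ whenever an edge joins $T^x$ to $T^y$. In
particular $S$ generates $A$, by connectedness. For $s\in S$, the set $T\cup T^s$
induces a connected subgraph on at most $2k$ vertices, and so, as $A$ is abelian,
$$
\dist(t^x,t^{xs}) \,=\, \dist(t^x,t^{sx}) \,=\, \dist(t,t^s) \,\le\, 2k-1
$$
for all $t\in T$ and $x\in A$. Thus the elements of $S$ are short.

Next, divide $\RR/\ZZ$ into $4k$ half-open intervals of equal length. There are
$|A|>(4k)^{|S|}$ homomorphisms $A\to\RR/\ZZ$, so two of them send each $s\in S$ into
the same interval. Their difference is a non-zero homomorphism $\chi$ such that
$\chi(s)$ has a representative of absolute value less than $1/(4k)$, for every
$s\in S$. Put $f(t^x)=\chi(x)$ for $t\in T$ and $x\in A$. For each arc $(u,w)$ we
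have $f(w)-f(u)\in\chi(S)$, and so there is a unique real number $\omega(u,w)$ with
$$
\omega(u,w)\equiv f(w)-f(u) \pmod 1
\qquad\hbox{and}\qquad |\omega(u,w)|<\frac{1}{4k}.
$$
By uniqueness, $\omega$ is an $A$-invariant weighting. The weight of a closed walk
is an integer, and if the walk has length at most $4k$, then this integer has
absolute value less than $1$, and is $0$.

Finally, choose $x\in A$ with $\chi(x)\ne 0$, and a walk $U$ from some $t\in T$ to
$t^x$. Then $\omega(U)\equiv\chi(x)$ mod $1$, so $\omega(U)\ne 0$. With $m=2|A|$,
the walks $U,U^x,\dots,U^{x^{m-1}}$ join up to form a closed walk of even length,
and of weight $m\,\omega(U)\ne 0$.
\end{proof}

\begin{lemma}
\label{lem:closure}
Let $\Gamma$ and $A$ be as in Lemma~{\em\ref{lem:weight}}, and suppose that
$A\le G$, where $\Gamma$ is $G$-arc-transitive and $G_v^{\,\Gamma(v)}$ is
quasiprimitive. Then the normal closure $N$ of $A$ in $G$ is semiregular.
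\end{lemma}

\begin{proof}
Take $\omega$ as in Lemma~\ref{lem:weight}, and let $g$ be short. For each vertex
$u$, choose a walk $Q_u$ from $u$ to $u^g$ of length at most $2k-1$. Any arc
$(u,w)$, followed by $Q_w$, then $(w^g,u^g)$, and then the reverse of $Q_u$, gives
a closed walk of length at most $4k$. This has weight $0$, and so
$$
\omega(u^g,w^g)-\omega(u,w) \,=\, \omega(Q_w)-\omega(Q_u).
$$
Summing along a closed walk $W$, we obtain $\omega(W^g)=\omega(W)$. As $N$ is
generated by short automorphisms, the same holds for every $g\in N$ and every
closed walk $W$.

Now fix a closed walk $W$ of even length with $\omega(W)\ne 0$, and define
$$
\sigma(u,w) \,=\, \sum_{g\in N}\omega(u^g,w^g).
$$
This is an $N$-invariant weighting, with $\sigma(W)=|N|\,\omega(W)\ne 0$. If $N$
is not semiregular, then by Lemma~\ref{lem:normal} each $N_w$ is transitive on
$\Gamma(w)$. Hence for any two consecutive arcs $(u,w)$ and $(w,z)$ of $W$ we have
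$\sigma(w,z)=\sigma(w,u)=-\sigma(u,w)$. The terms of $\sigma(W)$ then cancel in
pairs, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{thm:free}}]
Since $p>(4k)^{kd}$, the prime $p$ is odd and exceeds both $k$ and $d$. An element
of order $p$ that fixed a vertex would fix its $d$ neighbours, and hence every
vertex. So $p$ does not divide $k|G_v|$, and therefore $P$ is abelian of order
$p^\alpha$, and is semiregular with $k$ orbits. By Lemma~\ref{lem:closure}, its
normal closure $N$ is semiregular, and so $|N:P|\le k<p$. Thus $P$ is the only
Sylow $p$-subgroup of $N$, and is normal in $G$. This proves (a), and the other
parts follow from Lemmas~\ref{lem:c} to~\ref{lem:b}.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{thm:finite}}]
Take $G=\Aut(\Gamma)$. Then $L=G_v^{\,\Gamma(v)}$ is $2$-transitive, so it is
quasiprimitive and $|L|\ge d(d-1)$. Suppose that $p>(4k)^{kd}$. By
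Theorem~\ref{thm:free}, we have $|L|=d$ if $\alpha=1$, and $|L|\le 2d$ if
$\alpha=2$. The first is impossible for $d\ge 3$, and the second for $d\ge 4$.
\end{proof}

\section{The cubic case}
\label{sec:cubic}

For completeness, we recover the remaining finiteness result of
\cite[Section 6]{CLP}, by essentially the argument given there. It shows that for
infinitely many $k$, arc-transitivity alone is enough.

\begin{theorem}
If $k=2\ell$, where $\ell$ is a prime and $\ell\equiv 5$ mod $6$, then every
symmetric cubic graph of order $kp$ with $p$ prime has $p\le(4k)^{3k}$.
\end{theorem}

\begin{proof}
Suppose not. Transitive groups of degree $3$ are quasiprimitive, so
Theorem~\ref{thm:free} and Lemma~\ref{lem:di} give a group $\barG$ of order
$6\ell$, generated by an element $h$ of order $3$ and an involution, whose
commutator subgroup $D$ has order $\ell$. As $3$ does not divide $\ell-1$, the
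element $h$ centralises $D$, and so $D\langle h\rangle$ is cyclic and of index $2$.
Hence $\langle h\rangle$ is normal in $\barG$, which gives $|\barG|\le 6$, a
contradiction.
\end{proof}

\end{document}
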